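\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\title[The first width of convex disks]{A short proof of the Donato--Montezuma theorem on the first width of convex disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, a theorem of Donato and Montezuma is given a short proof. It states that the first min-max width of a compact surface with non-negative curvature and strictly convex boundary is the length of a simple free boundary geodesic, or of a simple geodesic loop which meets the boundary at its vertex in equal angles.

The proof uses neither the existence theory nor the regularity theory of Almgren and Pitts. Each short arc is assigned one of the two boundary intervals cut off by its endpoints. The geodesic appears at the least length where this assignment breaks down, and below that length the assignment obstructs sweepouts.
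\end{abstract}

\maketitle

\section{Introduction}

Min-max methods produce critical points of the length that minimization cannot reach. Birkhoff found a closed geodesic in every Riemannian two-sphere by sweeping it out with closed curves. In the theory of Almgren and Pitts \cite{Pit}, curves are replaced by cycles, which may split and merge as they move. The resulting critical value is the first width. On a surface it is, a priori, only the length of a geodesic network. Calabi and Cao \cite{CalCao} showed that on a convex two-sphere it is the length of a simple closed geodesic. For arbitrary closed surfaces, Chodosh and Mantoulidis \cite{ChoMan} proved by phase transition methods that all the widths are sums of lengths of closed geodesics.

For a compact surface $M$ with boundary, the first width $\omega(M)$ is defined with relative cycles modulo $2$, see Section \ref{sec-prelim}. Donato \cite{Don} studied the corresponding free boundary geodesic networks, and Donato and Montezuma \cite{DonMon} obtained the following result. The purpose of the present work is to prove it in a simpler way.

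\subsection{Theorem}\label{thm-main}
{\em Let $(M^2,g)$ be a compact connected Riemannian surface with non-negative curvature and non-empty, strictly convex boundary. Then $\omega(M)=L(\gamma)$, where $\gamma$ is either a simple geodesic orthogonal to $\partial M$ at both ends, or a simple geodesic loop whose vertex lies on $\partial M$ and whose two ends make equal angles with $\partial M$. No curve of either kind is shorter than $\omega(M)$.}

\medskip

In the language of \cite{DonMon}, the curve $\gamma$ with multiplicity one is a free boundary geodesic network with at most one junction. Examples in that article show that both alternatives occur. The theorem was later applied by Ambrozio, Montezuma and Santos \cite{AmbMonSan} to compare several notions of width, and by Chodosh and Cholsaipant \cite{ChoCho} to compute the first width of convex polygons.

The proof in \cite{DonMon} appears to be the only one in the literature. It starts from the min-max and regularity theorems of \cite{Don}, and an argument of Colding and De Lellis \cite{ColDeL}, which give a network with at most one junction. The unwanted junctions are then excluded case by case, according to their position, density and angles, by sweepouts built with the curve shortening process of Birkhoff.

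The method applied here needs none of these ingredients. A short arc with endpoints on $\partial M$ has a \emph{shadow}, the shorter boundary interval between its endpoints. The shadow is extended by continuity to longer arcs, up to the first length $\ell$ at which one of two things happens: either the extension ceases to exist, or erasing a loop from an arc changes its shadow. The first event produces a simple free boundary geodesic of length $\ell$, and the second a simple geodesic loop of length $\ell$. For a region of perimeter less than $\ell$, the shadows of its boundary arcs distinguish it from its complement in a locally constant way. This gives $\omega(M)\geq \ell$. The level sets of the signed distance to the geodesic give $\omega(M)\leq \ell$. Only textbook Riemannian geometry and basic facts on sets of finite perimeter are assumed.

Several of the ideas have precedents. The closest one is the work of Adelstein and Vargas Pallete \cite{AdePal}. They show, by variations with constant normal component, that theta-graphs in a positively curved sphere are never local minima of the length. Following Nabutovsky and Rotman \cite{NabRot}, they then contract such a graph while carrying along the contractions of its three cycles. Lemma \ref{unstable}(a) and relation (\ref{tripod}) below are boundary counterparts of that argument. A choice of side for every short curve, subject to a relation on triples of paths, is what Robertson and Seymour \cite{RobSey} call a slope in graph theory. The double cover of pairs of boundary points by intervals appears in \cite{AmbMonSan}. Locating a mountain pass where two components of a sublevel set touch is classical, see Hofer \cite{Hof}, and min-max for arcs was treated by Zhou \cite{Zho}. Proposition \ref{upper} rests on the comparison argument of Heintze and Karcher \cite{HeiKar}. The exchange of squares in Proposition \ref{lower} is an elementary form of the interpolation in \cite{Pit}.

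\textbf{Organization of the paper.} In Section \ref{sec-prelim}, the definitions and the standard facts are collected. In Section \ref{sec-upper}, the upper bound for the width is proved. In Section \ref{sec-shadow}, shadows are constructed and the geodesic is found. In Section \ref{sec-lower}, the lower bound is proved. Section \ref{sec-proof} contains the proofs of Theorem \ref{thm-main} and of the inequality $\omega(M)<L(\partial M)$.

\section{Geodesics and relative cycles in a convex disk}\label{sec-prelim}

Let $M$ be as in Theorem \ref{thm-main}. Let $K\geq 0$ be its curvature, $\kappa>0$ the geodesic curvature of $\partial M$, and $\nu$ the inward unit normal. By the Gauss-Bonnet formula, $M$ is a disk. Identify it with the closed unit disk of $\mathbb{R}^2$ by a diffeomorphism, and extend $g$ to a complete metric on the plane. Lengths $L(\cdot)$ and areas $|\cdot|$ refer to $g$, and distances are measured inside $M$. The following consequences of strict convexity are well known.

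\begin{enumerate}
\item[($g_1$)] Shortest paths in $M$ are geodesics. There is $\rho>0$ such that points at distance less than $\rho$ are joined by a unique shortest path, which depends smoothly on them.
\item[($g_2$)] A non-constant geodesic segment in $M$ can meet $\partial M$ only at its endpoints, and it does so transversally.
\end{enumerate}

A non-constant geodesic never returns to a point with the opposite velocity, since its velocity would then vanish halfway. If it returns with the same velocity, it is periodic. So, by ($g_2$), all self-intersections of a geodesic segment in $M$ which starts on $\partial M$ are transversal.

\subsection{Definition}\label{critical}
A \emph{simple critical arc} is a unit speed geodesic $\gamma:[0,T]\to M$, with $T>0$ and endpoints on $\partial M$, such that either
\begin{enumerate}
\item[(i)] $\gamma$ is injective and orthogonal to $\partial M$ at both ends, or
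\item[(ii)] $\gamma(0)=\gamma(T)$ is its only self-intersection, and $\gamma'(0)-\gamma'(T)$ is orthogonal to $\partial M$.
\end{enumerate}
These are the two kinds of curves in Theorem \ref{thm-main}.

\medskip

Let $P(\Omega)$ denote the perimeter of $\Omega\subset M$ in the interior of $M$. Sets of finite perimeter are taken modulo null sets, with the distance $|\Omega\triangle\Omega'|$. A \emph{polygonal region} is a union of some of the pieces into which finitely many Euclidean lines cut $M$. Three standard facts will be used.

\begin{enumerate}
\item[($p_1$)] The relative boundary map is a double cover from the sets of finite perimeter onto the space $\mathcal{Z}=\mathcal{Z}_{1,rel}(M,\partial M;\mathbb{Z}_2)$ of relative cycles modulo $2$, with the flat topology. Its fibers are the pairs $\{\Omega,M\setminus\Omega\}$, and the mass of the boundary of $\Omega$ is $P(\Omega)$. The generator of $H^1(\mathcal{Z};\mathbb{Z}_2)\simeq\mathbb{Z}_2$ is the class of this cover. See Section 5 of \cite{MarNev}, and \cite{LioMarNev}, \cite{ChoCho} for relative cycles.
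\item[($p_2$)] If the frontier $\Sigma$ of a relatively open set $\Omega\subset M$ satisfies $\mathcal{H}^1(\Sigma)<\infty$, then $\Omega$ has finite perimeter, and its perimeter measure is at most the restriction of $\mathcal{H}^1$ to $\Sigma$. See Proposition 3.62 of \cite{AFP}.
\item[($p_3$)] Every set $\Omega$ of finite perimeter is a limit of polygonal regions whose perimeters tend to $P(\Omega)$. As in Theorem 3.42 of \cite{AFP}, one approximates its indicator by smooth, and then by piecewise linear, functions $u$ with $\int_M|\nabla u|\to P(\Omega)$, and selects superlevel sets by the coarea formula.
\end{enumerate}

\subsection{Definition}
A \emph{sweepout} is a continuous map $\Phi$ from a finite cubical complex $X$ to $\mathcal{Z}$ which pulls the generator of $H^1(\mathcal{Z};\mathbb{Z}_2)$ back to a non-zero class. It has \emph{no concentration of mass} if the mass of $\Phi(z)$ in $B(y,r)\setminus\partial M$ tends to zero with $r$, uniformly in $z\in X$ and $y\in M$. The \emph{first width} $\omega(M)$ is the infimum of $\sup_z\mathbf{M}(\Phi(z))$ over the sweepouts with no concentration of mass.

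\medskip

By ($p_1$), $\Phi$ is a sweepout exactly when its restriction to some loop in $X$ lifts to a path which joins a set to its complement.

\section{Applying the distance function to sweep the surface out}\label{sec-upper}

\subsection{Proposition}\label{upper}
{\em Every simple critical arc $\gamma$ satisfies $\omega(M)\leq L(\gamma)$.}

\begin{proof}
The curve $\gamma:[0,T]\to M$ divides $M$ into two parts. Let $n$ be a unit normal field along $\gamma$, and let $u$ be the signed distance to $\gamma$, positive in the part into which $n$ points. Put $F(s,t)=\exp_{\gamma(s)}(t\,n(s))$. Since $\gamma$ is a geodesic, $|\partial_sF|=|J|$, where
$$
\partial_t^2J+KJ=0,\qquad J(s,0)=1,\qquad \partial_tJ(s,0)=0.
$$

Consider a shortest path from $\gamma$ to a point $y\notin\gamma$, with initial velocity $v$. It cannot start on $\partial M$. Indeed, by the first variation formula, $v$ would have non-positive inner product with each unit tangent of $\gamma$ issuing from that point. These one or two tangents add up to a positive multiple of $\nu$, whereas $\langle v,\nu\rangle>0$ by ($g_2$).

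Hence the path leaves $\gamma$ orthogonally at an interior point $\gamma(s)$, and $y=F(s,u(y))$. Being shortest, it has no focal point before $y$. So $J$ is non-negative along it, hence concave, hence at most $1$. Thus the level set $\{u=t\}$ is contained in the image under $F(\cdot,t)$ of $\{s:|J(s,t)|\leq 1\}$, and
$$
\mathcal{H}^1(\{u=t\})\leq T=L(\gamma)\quad\text{for all } t.
$$
In particular the level sets have zero area, and the sets $\{u<t\}$ move continuously from $\emptyset$ to $M$. By ($p_1$) and ($p_2$), their boundaries form a sweepout with masses at most $L(\gamma)$.

Finally, if $t_j\to t$, $y_j\to y$ and $r_j\to 0$, the reverse Fatou lemma gives
$$
\limsup_{j\to\infty}\mathcal{H}^1\big(\{u=t_j\}\cap B(y_j,r_j)\big)\leq\int_{\{s\,:\,F(s,t)=y\}}|\partial_sF(s,t)|\,ds .
$$
The integral is zero, because $\partial_sF$ vanishes at every non-isolated point of the domain of integration. By compactness, there is no concentration of mass.
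\end{proof}

\section{Stars and flowers: instability and induced shadows}\label{sec-shadow}

Paths in $M$ are rectifiable, possibly constant, and taken up to monotone reparametrization. They carry the Fr\'echet distance, so convergence means uniform convergence of suitable parametrizations. The length is lower semicontinuous, and the paths of length at most $\lambda$ form a compact set, by the Arzel\`a-Ascoli theorem. The reverse of $a$ is denoted by $\bar a$, and $ab$ means $a$ followed by $b$. An \emph{arc} is a path, not necessarily simple, with both endpoints on $\partial M$.

\subsection{Definition}
A \emph{star} is a finite list of paths, its \emph{legs}, from a common \emph{center} $x\in M$ to $\partial M$. A \emph{flower} $(a,p,b)$ is a star with two legs $a$ and $b$, together with a loop $p$ based at the center. The length of a star or flower is the sum of the lengths of its paths.

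\medskip

Local minima of the length are understood in the space of stars with a given number of legs, or in the space of flowers. The center is free to move.

\subsection{Lemma}\label{unstable}
{\em {\rm (a)} A star which is a local minimum has length zero.

{\rm (b)} A flower which is a local minimum has its center on $\partial M$.}

\begin{proof}
At a local minimum, every short piece of each path is a shortest path. So the non-constant paths are geodesics, and the non-constant legs end orthogonally on $\partial M$. Parametrize each of these geodesics by arc length on its own interval $[0,T]$, and let $n$ be its velocity rotated by $\pi/2$.

Let $x(t)$ be a unit speed curve through the center $x=x(0)$, which is a geodesic if $x$ is interior and runs along $\partial M$ otherwise. Put $v=x'(0)$. Constant legs are carried along with $x(t)$. For a non-constant leg $a$, the vector $n(T)$ is tangent to $\partial M$. So $a$ has a variation by paths $a_t$ from $x(t)$ to $\partial M$ whose variational field has constant normal component $f=\langle v,n(0)\rangle$. By ($g_2$), these paths stay in $M$ for small $t$. The second variation formula reads
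\begin{equation}\label{second}
\frac{d^2}{dt^2}L(a_t)\Big|_{t=0}=-f^2\Big(\int_aK+\kappa(a(T))\Big)-\langle\nabla_vx',a'(0)\rangle .
\end{equation}
If $x\in\partial M$, then $\nabla_vx'=\kappa\nu$, and (\ref{second}) is negative. If $x$ is interior, then $\nabla_vx'=0$. In that case (\ref{second}) is non-positive, and it is negative when $v$ is not parallel to $a'(0)$. Since $v$ can be chosen in this way for one leg, (a) follows.

Suppose now that a flower $(a,p,b)$ with interior center is a local minimum. By (a), $p$ is not constant. The first variation at the center gives
$$
a'(0)+b'(0)=p'(T)-p'(0).
$$
As $p'(T)\neq-p'(0)$, this vector has norm less than $2$, and so $a'(0)\neq b'(0)$. Choose $v$ orthogonal to $a'(0)-b'(0)$. Then $v$ is not parallel to $a'(0)$, and the displayed vector is a multiple of $v$. The latter means that the normal field of $p$ satisfies $\langle v,n(0)\rangle=\langle v,n(T)\rangle$. Hence $p$ also has a variation with constant normal component $f$, by loops based at $x(t)$. Its second variation is $-f^2\int_pK\leq0$. Adding (\ref{second}) for the two legs gives a negative total, a contradiction.
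\end{proof}

\subsection{Lemma}\label{principle}
{\em Consider the space of flowers, or of stars with $k$ legs, of length less than $\lambda$. Every non-empty subset which is both open and closed has a shortest element, and each of its shortest elements is a local minimum. In the case of stars, the subset therefore contains a star of length zero.}

\begin{proof}
A minimizing sequence has a convergent subsequence. Since the length is lower semicontinuous and the subset is closed, the limit is a shortest element. Shortest elements are local minima because the subset is open. The last claim follows from Lemma \ref{unstable}(a).
\end{proof}

Subsets of $\partial M$ are taken modulo null sets. The sum $I+I'$ is their symmetric difference, and $L(I+I')$ is their distance. If every point occurs an even number of times as an endpoint in a finite sum of intervals, then the sum is $\emptyset$ or $\partial M$. When such a sum varies continuously, it is locally constant.

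The \emph{sides} of an arc are the two intervals into which its endpoints divide $\partial M$. When the endpoints coincide, the sides are $\emptyset$ and $\partial M$. The pairs $(c,I)$, where $I$ is a side of $c$, form a double cover of the space of arcs.

\subsection{Definition}
A \emph{shadow below} $\lambda$ is a continuous choice of a side $\sigma(c)$ for each arc $c$ with $L(c)<\lambda$, such that $\sigma(c)=\emptyset$ for constant arcs. Let $\ell_*$ be the supremum of the numbers $\lambda$ below which a shadow exists.

\medskip

For small $\lambda$ one may choose the shorter side, so $0<\ell_*\leq\infty$. If $\sigma$ and $\sigma'$ are shadows below $\lambda$, the stars $(a,b)$ with $\sigma(\bar ab)\neq\sigma'(\bar ab)$ form an open and closed set with no element of length zero. By Lemma \ref{principle}, this set is empty. So shadows are unique, and $\sigma(c)$ is well defined whenever $L(c)<\ell_*$. The map $\sigma$ is continuous on $\{L<\lambda\}$ for each $\lambda<\ell_*$.

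The same argument shows that every star $(a,b,c)$ of length less than $\ell_*$ satisfies
\begin{equation}\label{tripod}
\sigma(\bar ab)+\sigma(\bar bc)+\sigma(\bar ca)=\emptyset .
\end{equation}
Indeed, the sum is locally constant on the stars shorter than any given $\lambda<\ell_*$, and it is empty for stars of length zero. Taking two constant legs, and then one, gives
\begin{equation}\label{additive}
\sigma(\bar c)=\sigma(c)\quad\text{and}\quad\sigma(cc')=\sigma(c)+\sigma(c')
\end{equation}
for consecutive arcs $c$, $c'$ of total length less than $\ell_*$.

\subsection{Proposition}\label{dichotomy}
{\em There exists a simple critical arc, of length $\ell\leq\ell_*$, such that every flower $(a,p,b)$ of length less than $\ell$ satisfies}
\begin{equation}\label{erase}
\sigma(\bar apb)=\sigma(\bar ab).
\end{equation}

\begin{proof}
Call a flower of length less than $\ell_*$ \emph{bad} if it violates (\ref{erase}).

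\medskip
\emph{Case 1: there is a bad flower.} Among the flowers shorter than any given $\lambda<\ell_*$, the bad ones form an open and closed set. By Lemmas \ref{principle} and \ref{unstable}(b), there is a shortest bad flower, and every shortest bad flower has its center on $\partial M$. Let $(a,p,b)$ be one of them, with center $x$ and length $\ell$. Then (\ref{erase}) holds below $\ell$.

The paths $a$, $p$ and $b$ are arcs, so by (\ref{additive}) badness means that $\sigma(p)=\partial M$. Hence $p$ is not constant, and by minimality $a$ and $b$ are constant. Since the flower is a local minimum, $p$ is a geodesic loop. Moving $x$ along $\partial M$ shows that $p'(0)-p'(\ell)$ is orthogonal to $\partial M$.

If $p$ had another self-intersection, one could write $p=\bar a_1p_1b_1$ for a flower $(a_1,p_1,b_1)$ with interior center and non-constant $p_1$. The loop $\bar a_1b_1$ at $x$ is shorter than $\ell$, so its shadow is empty, by (\ref{erase}) with constant legs. Then $(a_1,p_1,b_1)$ would be a shortest bad flower with interior center, which is impossible. So $p$ is a simple critical arc of type (ii).

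\medskip
\emph{Case 2: there is no bad flower.} Put $\ell=\ell_*$, so that (\ref{erase}) holds below $\ell$. Then $\ell\leq L(\partial M)$. Otherwise, by continuity, each interval of $\partial M$ would be its own shadow, and the loop $\partial M$ with constant legs would be bad.

Let $A$ be the closure of the graph of $\sigma$ in the space of pairs $(c,I)$, and let $A'$ be its image under the exchange of sides. Both sets are compact. By Lemma \ref{unstable}(a), every arc of length $\ell$ is a limit of shorter arcs. Hence $A\cup A'$ consists of all pairs with $L(c)\leq\ell$.

Suppose that $A$ and $A'$ are disjoint. Then they have disjoint open neighborhoods $O$ and $O'$ which correspond under the exchange of sides. By compactness, $O\cup O'$ contains all pairs with $L(c)<\ell+\varepsilon$, for some $\varepsilon>0$. Choosing the pair in $O$ defines a shadow below $\ell_*+\varepsilon$, a contradiction.

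So $A$ meets $A'$. This gives an arc $\gamma$ with $L(\gamma)\leq\ell$, and arcs $c_j\to\gamma$ shorter than $\ell$ whose shadows accumulate at both sides of $\gamma$. On the other hand, the continuity of $\sigma$ implies:
\begin{enumerate}
\item[($*$)] if a convergent sequence of arcs has $\limsup L<\ell$, then its shadows converge.
\end{enumerate}
Three applications of ($*$) show that $\gamma$ is a simple critical arc of type (i).

First, give $\gamma$ constant speed and parametrize the $c_j$ so that they converge uniformly. Take any partition which cuts $\gamma$ into pieces shorter than $\rho$. For large $j$, let $\hat c_j$ and $\hat\gamma$ be the inscribed broken geodesics given by ($g_1$). Replacing a growing initial part of each piece by a shortest path deforms $c_j$ into $\hat c_j$, with fixed endpoints and lengths at most $L(c_j)$. So $\sigma(\hat c_j)=\sigma(c_j)$. The pieces of $\hat c_j$ converge smoothly to those of $\hat\gamma$, and ($*$) gives
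$$
L(\hat\gamma)=\lim_{j\to\infty} L(\hat c_j)=\ell\geq L(\gamma).
$$
Thus each piece of $\gamma$ is a shortest path. As the partition was arbitrary, $\gamma=\hat\gamma$ is a geodesic of length $\ell$.

Second, suppose that $\gamma$ is not orthogonal to $\partial M$ at one end. Slide the corresponding end vertex of each $\hat c_j$ a small fixed distance along $\partial M$, in the direction which shortens the end piece of $\gamma$. For large $j$, the length decreases throughout the motion, at a rate bounded away from zero. The shadow changes by the addition of the interval traversed, and these intervals converge. So the shadows of the new arcs still diverge, contradicting ($*$).

Third, suppose that $\gamma$ intersects itself. The intersection is transversal, so it is an interior point of $M$, by ($g_2$) and the orthogonality just proved. Choose the partition so that this point is not a vertex. By the implicit function theorem, $\hat c_j=\bar a_jp_jb_j$ for a convergent sequence of flowers with $L(p_j)$ bounded away from zero. None of them is bad, so $\sigma(\bar a_jb_j)=\sigma(\hat c_j)$. The arcs $\bar a_jb_j$ contradict ($*$).
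\end{proof}

\section{Cycles shorter than the critical arc}\label{sec-lower}

Fix $\ell$ as in Proposition \ref{dichotomy}. In this section, relations (\ref{tripod}), (\ref{additive}) and (\ref{erase}) are applied to show that $\omega(M)\geq\ell$. The first step is that reconnecting curves at a point does not change their total shadow.

\subsection{Lemma}\label{reconnect}
{\em Let $x\in M$, and let $e_1,\dots,e_m$ be paths of total length less than $\ell$ with endpoints in $\{x\}\cup\partial M$. Assemble them into arcs $c_i$ and closed curves by joining pairs of ends at $x$, each path being used once, in either direction. Then $\sum_i\sigma(c_i)$ does not depend on the assembly.}

\begin{proof}
The closed curves are made of loops based at $x$. If $x\in\partial M$, such loops have empty shadow by (\ref{erase}), and (\ref{additive}) gives $\sum_i\sigma(c_i)=\sum_j\sigma(e_j)$.

If $x$ is interior, the $e_j$ with both ends on $\partial M$ are arcs of every assembly, and may be ignored. Let $a_1,\dots,a_k$ be the $e_j$ which join $x$ to $\partial M$, oriented away from $x$. Put $I_1=\emptyset$ and $I_r=\sigma(\bar a_1a_r)$ for $r>1$. Each remaining arc has the form $\bar a_rpa_s$, where $r\neq s$ and $p$ is a loop at $x$. By (\ref{erase}), (\ref{tripod}) and (\ref{additive}), its shadow is $I_r+I_s$. Each $a_r$ occurs once, so these shadows add up to $I_1+\dots+I_k$.
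\end{proof}

Let $\Omega$ be a polygonal region with $P(\Omega)<\ell$. Its relative boundary $\partial\Omega$ is a finite graph of length $P(\Omega)$. The interior vertices have even degree, and the vertices of odd degree are the endpoints of $\Omega\cap\partial M$. Pairing the edges at each interior vertex decomposes the graph into arcs $c_i$ and closed curves.

\subsection{Definition}
The \emph{type} of $\Omega$ is
$$
\tau(\Omega)=(\Omega\cap\partial M)+\sum_i\sigma(c_i)\ \in\ \{\emptyset,\partial M\}.
$$

The type does not depend on the pairings, by Lemma \ref{reconnect} applied at one vertex at a time. A region and its complement have the same relative boundary, so \emph{their types are different}.

\subsection{Lemma}\label{local}
{\em For each $\lambda<\ell$ there is $r>0$ with the following property. If two polygonal regions of perimeter less than $\lambda$ agree outside a closed Euclidean square of side $r$, then they have the same type.}

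\begin{proof}
Given $x\in M$, take coordinates $y$ centered at $x$ and orthonormal at $x$, in which a neighborhood of $x$ is a disk or half-disk $\{|y|\leq R\}$. For $0\leq t\leq\delta<R$, let $\phi_t:M\to M$ be given there by
$$
\phi_t(y)=\frac{R\,\max\{|y|-t,0\}}{R-t}\,\frac{y}{|y|},\qquad \phi_t(0)=0,
$$
and by the identity elsewhere. If $R$ and $\delta/R$ are small, these maps multiply lengths by at most a fixed factor smaller than $\ell/\lambda$. They send $\partial M$ monotonically onto itself, $\phi_0$ is the identity, and $\phi_\delta$ collapses $U_x=\{|y|<\delta\}$ to $x$. By the Lebesgue number lemma, there is $r>0$ such that every square of side $r$ meets $M$ inside some $U_x$.

Let $\Omega$ and $\Omega'$ agree outside such a square $Q$, and use the same pairings for both at the vertices outside $Q$. The sum
$$
\phi_t(\Omega\cap\partial M)+\sum_i\sigma(\phi_t\circ c_i)\ \in\ \{\emptyset,\partial M\}
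$$
is continuous in $t$, so it equals $\tau(\Omega)$ for all $t$. The analogous sum for $\Omega'$ equals $\tau(\Omega')$. At $t=\delta$, everything in $Q$ is collapsed to $x$, so the first terms of the two sums agree. Discard the curves contained in $Q$ and the closed curves disjoint from $Q$, which contribute nothing. For both regions, the images of the other curves are assembled at $x$ from the same paths, namely the images of their maximal pieces outside $Q$. By Lemma \ref{reconnect}, the second terms agree as well.
\end{proof}

\subsection{Proposition}\label{lower}
{\em The width satisfies $\omega(M)\geq\ell$.}

\begin{proof}
Fix $\lambda<\lambda'<\ell$, and let $r$ be given by Lemma \ref{local} for $\lambda'$. Let us first show that polygonal regions $\Omega$ and $\Omega'$ of perimeter less than $\lambda$ have the same type if $E=\Omega\triangle\Omega'$ has small area.

By Fubini's theorem, some translate $G$ of the grid of lines with mesh $r$ meets $\partial\Omega\cup\partial\Omega'$ in finitely many points and satisfies $L(G\cap E)\leq C|E|/r$. Here $C$ depends only on $g$. Number the squares $Q_1,\dots,Q_m$ of this grid which meet $M$ so that the differences
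$$
d_i=L(\partial\Omega'\cap Q_i)-L(\partial\Omega\cap Q_i)
$$
are non-decreasing. Let $\Omega_k$ be the polygonal region which agrees with $\Omega'$ in the first $k$ squares and with $\Omega$ in the others. Any new boundary lies in $G\cap E$, so
$$
P(\Omega_k)\leq P(\Omega)+d_1+\dots+d_k+C|E|/r .
$$
The sequence $P(\Omega)+d_1+\dots+d_k$ is convex in $k$ and goes from $P(\Omega)$ to $P(\Omega')$. Hence it stays below $\lambda$. If $|E|<(\lambda'-\lambda)r/C$, then $P(\Omega_k)<\lambda'$ for all $k$. By Lemma \ref{local}, all the $\Omega_k$ have the same type, and so $\tau(\Omega)=\tau(\Omega')$.

Suppose now that $\omega(M)<\lambda$. By ($p_1$), a continuous path of sets of perimeter less than $\lambda$ joins some set to its complement. Take finitely many closely spaced sets along it, and approximate them using ($p_3$), choosing the last approximation to be the complement of the first. This gives polygonal regions of perimeter less than $\lambda$, with consecutive ones differing in area less than $(\lambda'-\lambda)r/C$. They all have the same type, which is impossible for a region and its complement. So $\omega(M)\geq\lambda$ for every $\lambda<\ell$.
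\end{proof}

\section{Proof of Theorem \ref{thm-main} and an inequality}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{dichotomy} gives a simple critical arc $\gamma$ of length $\ell$, and $L(\gamma)\leq\omega(M)$ by Proposition \ref{lower}. By Proposition \ref{upper}, every simple critical arc has length at least $\omega(M)$. In particular, $L(\gamma)=\omega(M)$.
\end{proof}

The comparison with the boundary length, also proved in \cite{DonMon}, follows from the properties of the shadow.

\begin{proof}[Proof of $\omega(M)<L(\partial M)$]
Parametrize $\partial M$ by $\beta:[0,T]\to\partial M$ with unit speed, and fix $0<\eta<\min\{\rho,T\}$. Let $c_t$ be the arc $\beta|_{[0,t]}$ with its initial piece $\beta|_{[0,\min\{t,\eta\}]}$ replaced by a shortest path. Since $\kappa>0$, one has $\max_tL(c_t)<T$. If $\ell\geq T$, continuity gives $\sigma(c_t)=\beta([0,t])$ for all $t$. The loop $c_T$ would then have shadow $\partial M$, contradicting (\ref{erase}). Therefore $\omega(M)=\ell<T$.
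\end{proof}

\end{document}
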